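\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\def\Ext{\mathrm{Ext}}
\def\Hom{\mathrm{Hom}}
\def\C{\mathcal{C}}
\def\id{\mathrm{id}}
\def\ot{\otimes}
\def\bt{\boxtimes}
\def\one{\mathbf{1}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}

\title{The circle action and the growth of Hopf algebra cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finite dimensional ribbon Hopf algebra in characteristic $p$. The ribbon element defines a spectral sequence of Connes type that starts at $\Ext^\bullet_A(k,M)$. We prove that, from an explicit page on, its part of degree at most $n$ is bounded by a constant times the sum of the first $n/p+O(1)$ Betti numbers of $k$. Hence all $\Ext$ groups over $A$ grow polynomially, with an explicit exponent, as soon as a positive proportion of the classes survives finitely many differentials. The result holds in every braided finite tensor category with a twist, and it applies to the Gerstenhaber--Schack cohomology of any finite dimensional Hopf algebra in characteristic $p$. The proof compares two descriptions of the $p$-th tensor power of a minimal resolution.
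\end{abstract}

\section*{Introduction}

This paper is motivated by the conjecture of P. Etingof and V. Ostrik \cite[Conjecture 2.18]{EO} that the cohomology of a finite dimensional Hopf algebra, or of a finite tensor category, is finitely generated. Its first numerical consequence would be that $\Ext$ groups grow polynomially. We show that, in characteristic $p$, this can fail only if finitely many explicit operators kill almost all the cohomology in arbitrarily long ranges of degrees (see Theorem \ref{main} and Corollary \ref{growth}). We fall short of the conjecture: we prove neither finite generation nor polynomial growth without a hypothesis on these operators. The inequality of Theorem \ref{main} needs no such hypothesis.

Finite generation is known for finite groups \cite{Ev}, for finite group schemes \cite{FrS} and their Drinfeld doubles \cite{N}, and for complex pointed Hopf algebras over abelian groups \cite{AAPW}, among other families. Each proof uses the structure theory of the family. See \cite{Be} for the general problem, and \cite{CF} for the symmetric case. On the other hand, some operations exist on the cohomology of every Hopf algebra. M. Farinati and A. Solotar \cite{FS} constructed a Gerstenhaber bracket on $\Ext^\bullet_A(k,k)$, and hence on $H^\bullet_{GS}(H,H)\cong\Ext^\bullet_{D(H)}(k,k)$ for $H$ finite dimensional. Batalin--Vilkovisky operators and chain level refinements are studied in \cite{Me,SW}. Here we use operators of Batalin--Vilkovisky type, in place of a structure theory, to bound the size of the cohomology.

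The argument runs as follows. If $P$ is the minimal resolution of the unit object, then $P^{\ot p}$ is again a resolution, and the braiding lets us rotate its factors. We compute the equivariant cohomology for this rotation in two ways. Viewing $P^{\ot p}$ as a resolution, we find the cohomology of the unit together with the circle action defined by the twist. Viewing it as a tensor power, we find that the rotation permutes its summands freely, except for the diagonal ones, and a diagonal summand of degree $n$ comes from degree $n/p$. The radical filtration of one fixed finite dimensional module relates the two computations in a number of steps that does not depend on $n$.

The ingredients have well known sources. The splitting of a $p$-th tensor power into a free and a diagonal part goes back to P. A. Smith and N. Steenrod. It was applied to Hochschild homology by D. Kaledin \cite{Ka} and by R. Lipshitz and D. Treumann \cite{LT}, and it was combined with a rotation by G. Lonergan \cite{Lo}. Homotopies for a central element were used by J. Shamash \cite{Sh} and D. Eisenbud \cite{Ei}. What seems to be new is the uniform bound of Theorem \ref{smith}, and its use to bound Betti numbers from above.

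Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and modules are finite dimensional. We write $\bt$ for the tensor product over $k$ and keep $\ot$ for the product of a tensor category. If $P$ is the minimal projective resolution of $X$, then $\beta_X(x)$ denotes the number of indecomposable summands of $\bigoplus_{i\le x}P_i$.

\section{Cyclic powers}

We begin with a way of measuring graded $k[t]$-modules up to bounded torsion. We then apply it to the $p$-th power of a minimal resolution over an arbitrary finite dimensional algebra. Graded spaces are zero in negative degrees and finite dimensional in each degree, and $t$ has degree $2$.

\begin{defi}
For a graded $k[t]$-module $U$, put $g_U(n)=\dim\,(U/tU)^{\le n}$. This is the least number of generators of the submodule generated by $U^{\le n}$.
\end{defi}

\begin{lem}\label{count}
If $V$ is a graded submodule or quotient of $U$, then $g_V\le g_U$. If $U'\to U\to U''$ is an exact sequence of graded modules and $a,b\ge0$, then
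\[g_{t^{a+b}U}\le g_{t^aU'}+g_{t^bU''}.\]
\end{lem}

\begin{proof}
The case of a quotient is clear. If $V\subset U$, the submodule generated by $V^{\le n}$ lies in a module with $g_U(n)$ generators. Since $k[t]$ is a principal ideal domain, it also has a set of $g_U(n)$ generators.

For the second claim we may therefore assume that $0\to U'\to U\to U''\to0$ is exact. Put $N=t^bU$ and $N'=N\cap U'$, so that $N/N'\cong t^bU''$. Then $t^aN'$ is a submodule of $t^aU'$, and $t^aN/t^aN'$ is a quotient of $N/N'$ with degrees raised by $2a$. The claim follows because $g$ is subadditive on short exact sequences.
\end{proof}

\begin{defi}
A {\bf mixed complex} is a cochain complex $(C,d)$ with an operator $h$ of degree $-1$ such that $h^2=dh+hd=0$. We write $U(C)$ for the cohomology of $(C[t],d+th)$.
\end{defi}

A mixed complex is the algebraic form of a circle action. The $t$-adic filtration of $C[t]$ is finite in each degree, so a morphism of mixed complexes that is a quasi-isomorphism for $d$ induces an isomorphism on $U$. Multiplication by $t$ on $C[t]$ has cokernel $C$, and this gives an exact couple. Its spectral sequence is the {\bf Connes spectral sequence} of $C$. It has $E_1=H^\bullet(C,d)$, and its differential $\Delta_r$ on $E_r$ has degree $1-2r$. If every class of $E_1$ has a representative killed by $h$, then $U(C)\to E_1$ is onto and all the $\Delta_r$ vanish.

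\begin{lem}\label{page}
For a mixed complex $C$ and $\ell\ge0$, one has $\dim E_{\ell+1}^{\le n}\le 2\,g_{t^\ell U(C)}(n+2\ell)$.
\end{lem}

\begin{proof}
Put $V=t^\ell U(C)$, and let $V_0$ be the kernel of $t$ on $V$. The $\ell$-th derived couple gives exact sequences
\[0\to (V/tV)^{j+2\ell}\to E_{\ell+1}^j\to V_0^{j-1}\to0.\]
Now sum over $j\le n$, and note that $\dim V_0^{\le n}=g_{V_0}(n)\le g_V(n)$ by Lemma \ref{count}.
\end{proof}

Let $K$ be a cochain complex with an automorphism $s$ such that $s^p=1$, and put $a=s-1$. Since $a^p=0$, the formulas
\begin{equation}\label{cone}
\widetilde K^n=K^n\oplus K^{n-1},\qquad d(x,y)=(dx,\,ax-dy),\qquad h(x,y)=(a^{p-1}y,\,0)
\end{equation}
define a mixed complex, and $K\mapsto\widetilde K$ is an exact functor. If $K$ is a single space $V$ in degree $m$, then $\widetilde K[t]$ is the periodic complex
\[V\xrightarrow{\ a\ }V\xrightarrow{\ a^{p-1}\ }V\xrightarrow{\ a\ }\cdots\]
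which computes the cohomology of the cyclic group $C_p$ with coefficients in $V$. In this case $U(\widetilde K)$ is a subquotient of a free $k[t]$-module with $2\dim V$ generators of degree at least $m$. If $V$ is a free $kC_p$-module, then $tU(\widetilde K)=0$.

Now let $A$ be a finite dimensional algebra and $P$ the minimal projective resolution of an $A$-module $X$. Denote by $\sigma$ the cyclic permutation that moves the last factor of a $p$-th tensor power to the first place, with the Koszul sign in the case of complexes. Then $P^{\bt p}$ is a complex of modules over $W=A^{\bt p}\rtimes\langle\sigma\rangle$.

\begin{teo}\label{smith}
Let $Y$ be a $W$-module which, over $A^{\bt p}$, has length $\lambda$ and Loewy length at most $\ell$. Give $K=\Hom_{A^{\bt p}}(P^{\bt p},Y)$ the automorphism $s(f)=\sigma^{-1}f\sigma$. Then, for all $n$,
\[g_{t^\ell U(\widetilde K)}(n)\le 2\lambda\,\beta_X(n/p).\]
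\end{teo}

\begin{proof}
Suppose first that $Y$ is semisimple over $A^{\bt p}$. The radical of each factor $A$ then kills $Y$. Since $P$ is minimal, the differential of $K$ is zero. Write the graded module $P$ as a sum of indecomposable projectives $P_\alpha$, with $P_\alpha$ in degree $|\alpha|$. Then
\[K=\bigoplus_{(\alpha_1,\dots,\alpha_p)}\Hom_{A^{\bt p}}(P_{\alpha_1}\bt\dots\bt P_{\alpha_p},Y),\]
and $s$ permutes the summands by rotating the indices. As $p$ is prime, the nonconstant tuples have free orbits, so their contribution to $U(\widetilde K)$ is killed by $t$. A constant tuple $(\alpha,\dots,\alpha)$ contributes a space in degree $p|\alpha|$. Its dimension is at most $\lambda$, because $P_\alpha^{\bt p}$ is an indecomposable projective module. There are $\beta_X(n/p)$ indices with $p|\alpha|\le n$, so
\[g_{tU(\widetilde K)}(n)\le2\lambda\,\beta_X(n/p).\]

In general, the radical filtration of $Y$ over $A^{\bt p}$ is stable under $\sigma$. It has at most $\ell$ layers, all semisimple, and their lengths add up to $\lambda$. Since $Y\mapsto\widetilde K[t]$ is exact, each step of the filtration gives a long exact sequence of $k[t]$-modules. We conclude by applying Lemma \ref{count} at each step.
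\end{proof}

\section{The circle action}

We now show that, for a braided category with a twist, Theorem \ref{smith} applies to the cohomology of the category itself.

Let $\C$ be a braided finite tensor category \cite{EGNO}, with unit $\one$ and braiding $c$. Its tensor product is exact in each variable, and the product of a projective object with any object is projective. We omit associativity constraints.

\begin{defi}
A {\bf twist} is a natural automorphism $\theta$ of the identity functor of $\C$ such that $\theta_\one=\id$ and $\theta_{X\ot Y}=c_{Y,X}c_{X,Y}(\theta_X\ot\theta_Y)$.
\end{defi}

The modules over a finite dimensional ribbon Hopf algebra are the main example. Fix a twist, and identify the abelian category $\C$ with the category of modules over a finite dimensional algebra $A$. Then $\theta$ is the action of a central unit $v$ of $A$. Put $w=v-1$.

Let $B=A[e]/(e^2)$ be the dg algebra in which $e$ has homological degree $1$, commutes with $A$ and has differential $w$. A dg $B$-module is a chain complex of $A$-modules with an $A$-linear operator $e$ of degree $1$ such that $e^2=0$ and $de+ed=w$. Since $w$ kills $\one$, the unit is a dg $B$-module. Choose a morphism of dg $B$-modules $F\to\one$ which is a projective resolution over $A$, for instance a semifree resolution over $B$.

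If $\theta_M=\id$, then composition with $d$ and with $e$ makes
\[C(M)=\Hom_A(F,M)\]
a mixed complex. We write $E_r(M)$ for its Connes spectral sequence, so that $E_1(M)=\Ext^\bullet_\C(\one,M)$. This does not depend on $F$: a semifree resolution maps $B$-linearly to any other choice, and the map is a homotopy equivalence over $A$.

Let $L$ be the Loewy length of $A$, let $\Pi$ be the sum of the indecomposable projective objects, and put $\beta=\beta_\one$.

\begin{teo}\label{main}
Let $M$ be an object with $\theta_M=\id$. Put $\ell=pL$ and $\lambda=\dim\Hom_\C(\Pi^{\ot p},M)$. Then, for all $n$,
\[\dim E_{\ell+1}^{\le n}(M)\le4\lambda\,\beta\Big(\frac{n+2\ell}{p}\Big).\]
\end{teo}

\begin{proof}
We construct a rotation, then a $W$-module, and finally we identify the resulting mixed complex.

\smallskip\noindent{\em The rotation.}
Put $r_{X,Y}=c_{X,Y}(\id_X\ot\theta_Y)$. The hexagon axioms and the naturality of $c$ and $\theta$ give
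\begin{align*}
r_{Z\ot X,Y}\,r_{X\ot Y,Z}
&=(c_{Z,Y}\ot\id_X)\,c_{X,Z\ot Y}\,(\id_X\ot c_{Y,Z})(\id_X\ot\theta_Y\ot\theta_Z)\\
&=c_{X,Y\ot Z}\big(\id_X\ot c_{Z,Y}c_{Y,Z}(\theta_Y\ot\theta_Z)\big)=r_{X,Y\ot Z}.
\end{align*}
Consider the natural isomorphism
\[\rho=r_{X_1\ot\dots\ot X_{p-1},X_p}:X_1\ot\dots\ot X_p\to X_p\ot X_1\ot\dots\ot X_{p-1}.\]
By the identity above, the composite of $j$ successive rotations is the map $r$ that moves the last $j$ factors at once. For $j=p$ we get $r_{\one,X_1\ot\dots\ot X_p}$, that is,
\[\rho^p=\theta_{X_1\ot\dots\ot X_p}.\]

\smallskip\noindent{\em The $W$-module.}
Let $T=A\ot\dots\ot A$ be the product in $\C$ of $p$ copies of the regular module. It is an $(A,A^{\bt p})$-bimodule. By exactness of $\ot$ there is a natural isomorphism
\[X_1\ot\dots\ot X_p\cong T\ot_{A^{\bt p}}(X_1\bt\dots\bt X_p).\]
The rotation of $T$ is $A$-linear, and it satisfies $\rho^p=v$ and $\rho(\tau x)=\rho(\tau)\sigma(x)$ for $\tau\in T$, $x\in A^{\bt p}$. By naturality, the rotation of $X_1\ot\dots\ot X_p$ is $\tau\ot\xi\mapsto\rho(\tau)\ot\sigma(\xi)$.

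On $Y=\Hom_A(T,M)$ define
\[(x\varphi)(\tau)=\varphi(\tau x),\qquad\sigma\varphi=\varphi\circ\rho^{-1}.\]
Then $\sigma(x\varphi)=\sigma(x)\,\sigma\varphi$. Moreover $\sigma^p\varphi=v^{-1}\varphi=\varphi$, because $\theta_M=\id$. So $Y$ is a $W$-module. Its length over $A^{\bt p}$ is
\[\dim\Hom_{A^{\bt p}}(\Pi^{\bt p},Y)=\dim\Hom_\C(\Pi^{\ot p},M)=\lambda.\]
The radical of $A^{\bt p}$ is generated by the radicals of the factors, so the Loewy length of $Y$ is at most $\ell$.

Let $P$ be the minimal resolution of $\one$, and let $K$ be the complex of Theorem \ref{smith}. The complex
\[Q=T\ot_{A^{\bt p}}P^{\bt p}=P^{\ot p}\]
is a projective resolution of $\one$. It has the $A$-linear chain automorphism $\gamma=\rho\ot\sigma$, which lifts the identity of $\one$ and satisfies $\gamma^p=v$. The adjunction $\hat f(\tau\ot\xi)=f(\xi)(\tau)$ identifies $K$ with $\Hom_A(Q,M)$. It turns $s$ into composition with $\gamma$, since
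\[(\sigma^{-1}f\sigma)(\xi)(\tau)=f(\sigma\xi)(\rho\tau)=\hat f(\gamma(\tau\ot\xi)).\]

\smallskip\noindent{\em The mixed complex.}
Put $a=\gamma-1$. In characteristic $p$ we have $a^p=w$. Define
\[G_n=Q_n\oplus Q_{n-1},\qquad d(q,q')=(dq+aq',\,-dq'),\qquad e(q,q')=(0,\,a^{p-1}q).\]
Then $d^2=e^2=0$ and $de+ed=a^p=w$, so $G$ is a dg $B$-module. Comparing with \eqref{cone}, we see that $\Hom_A(G,M)=\widetilde K$ as mixed complexes.

The augmentation of $Q$ vanishes on the image of $a$, and $p-1\ge1$. It therefore gives a surjective quasi-isomorphism of dg $B$-modules $G\to\one\oplus\one[1]$, where $d$ and $e$ act by zero on the target. Take $F$ semifree. The map $F\oplus F[1]\to\one\oplus\one[1]$ lifts to a $B$-linear quasi-isomorphism $F\oplus F[1]\to G$. Both sides are bounded below chain complexes of projective $A$-modules, so this is a homotopy equivalence over $A$. Applying $\Hom_A(-,M)$, we find that $U(C(M))$ is a direct summand of $U(\widetilde K)$.

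Lemma \ref{page} and Theorem \ref{smith} now give
\[\dim E^{\le n}_{\ell+1}(M)\le2\,g_{t^\ell U(\widetilde K)}(n+2\ell)\le4\lambda\,\beta\Big(\frac{n+2\ell}{p}\Big).\qedhere\]
\end{proof}

Let $S$ be the sum of the simple objects in the block of $\one$. A central element acts by the same scalar on all of them, so $\theta_S=\id$. By minimality of $P$ we have $\dim E_1^{\le n}(S)=\beta(n)$. The number
\[\delta(n)=\dim E^{\le n}_{pL+1}(S)\,/\,\beta(n)\]
is thus the proportion of the cohomology, in degrees at most $n$, that survives the first $pL$ differentials. From now on $\lambda=\dim\Hom_\C(\Pi^{\ot p},S)$.

\begin{coro}\label{growth}
Suppose that $\delta(n)\ge\delta>0$ for all large $n$. Then, for all objects $X$ and $X'$,
\[\sum_{i\le n}\dim\Ext^i_\C(X,X')=O(n^D),\qquad D=\log_p(4\lambda/\delta).\]
If $\C$ is the category of modules over a ribbon Hopf algebra $A$, then $\lambda\le(\dim A)^p$.
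\end{coro}

\begin{proof}
By Theorem \ref{main}, $\beta(x)\le p^D\beta((x+2\ell)/p)$ for all large real $x$. Put $x_m=p^m+2\ell/(p-1)$. Then $(x_{m+1}+2\ell)/p=x_m$, so $\beta(x_m)=O(p^{mD})$. Since $\beta$ is nondecreasing, $\beta(n)=O(n^D)$. The complex $P\ot X$ is a projective resolution of $X$, and hence
\[\sum_{i\le n}\dim\Ext^i_\C(X,X')\le\beta(n)\dim\Hom_\C(\Pi\ot X,X').\]
For a Hopf algebra, $\Pi^{\ot p}$ is a summand of $A^{\ot p}$, which is free of rank $(\dim A)^{p-1}$, and $\dim S\le\dim A$.
\end{proof}

The hypothesis depends on the twist and is not automatic. Take $A=kC_p=k[w]/(w^p)$ with its symmetric braiding, and let $v$ be a generator of $C_p$. On the periodic resolution of $k$ one can take for $e$ the identity from each even degree to the next one, and zero on odd degrees. Then $E_2(k)=0$. With the twist $v=1$, on the contrary, all the differentials vanish. This last fact is a case of the next result.

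\begin{coro}\label{criteria}
Let $\mathfrak z$ be the ideal of the centre of $A$ formed by the elements that kill $\one$. The conclusion of Corollary \ref{growth} holds with $D=\log_p(4\lambda)$ in each of the following cases:
\begin{enumerate}
\item $v-1\in\mathfrak z^2$. This happens if $\theta$ is diagonalizable, if $v$ is the $p$-th power of a central element, or if $\C$ is symmetric and $\theta=\id$.
\item For each simple object $M$, the space $\Ext^\bullet_\C(\one,M)$ lies in degrees of a single parity.
\end{enumerate}
\end{coro}

\begin{proof}
It is enough to show that all the $\Delta_r$ vanish on $E_r(S)$. In the second case this holds because they have odd degree and preserve the decomposition of $S$ into simple objects.

In the first case write $w=\sum_iz_iz_i'$ with $z_i,z_i'\in\mathfrak z$. Let $F$ be a semifree resolution of $\one$ over the Koszul dg algebra $A\bt\Lambda(e_1,\dots,e_m)$, where $de_i=z_i'$. The operator $e=\sum_iz_ie_i$ makes $F$ a dg $B$-module. Since the $z_i$ kill $S$, composition with $e$ is zero on $\Hom_A(F,S)$.

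It remains to check the examples. The ideal $\mathfrak z^2$ contains the centres of all blocks other than that of $\one$, and $w$ is nilpotent on the block of $\one$. So $w\in\mathfrak z^2$ if $\theta$ is diagonalizable. If $v=u^p$ with $u$ central, then $u-1\in\mathfrak z$ and $w=(u-1)^p$.
\end{proof}

Now let $H$ be any finite dimensional Hopf algebra. By a construction of N. Reshetikhin and V. Turaev \cite{RT}, its Drinfeld double is a Hopf subalgebra of a ribbon Hopf algebra $A_H$ of dimension $2(\dim H)^2$. So no braiding on $H$ is needed for the following statement.

\begin{coro}
Let $H$ be a finite dimensional Hopf algebra, and let $\delta(n)$ be the proportion defined by $A_H$. Either $\liminf\delta(n)=0$, or all the following grow polynomially: the $\Ext$ groups between $H$-modules, those between $H^*$-modules, and $H^\bullet_{GS}(H,H)$.
\end{coro}

\begin{proof}
The algebras $H$, $H^*$ and $D(H)$ underlie Hopf subalgebras of $A_H$. A finite dimensional Hopf algebra is free over every Hopf subalgebra \cite{NZ}. So the minimal resolution of $k$ over $A_H$ restricts to a projective resolution over each of the three. If $\liminf\delta(n)>0$, this resolution has polynomial growth by Corollary \ref{growth}, and so does its tensor product with any module. Finally, $H^\bullet_{GS}(H,H)\cong\Ext^\bullet_{D(H)}(k,k)$ by \cite{Ta,FS}.
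\end{proof}

\begin{coro}
Suppose that the block $\Gamma$ of $A$ containing $\one$ admits a Koszul grading, and that the component of $v-1$ in $\Gamma$ lies in the square of the radical. Then all $\Ext$ groups in $\C$ grow polynomially.
\end{coro}

\begin{proof}
Call the grading of $\Gamma$ the weight, and give $e$ weight $2$. Put $B'=\Gamma[e]/(e^2)$ and $B'_+=\Gamma_{>0}\oplus\Gamma e$. For $F$ we take the normalized bar resolution
\[F=\bigoplus_{m\ge0}B'\ot_{\Gamma_0}(B'_+[1])^{\ot_{\Gamma_0}m}\ot_{\Gamma_0}\one.\]
The weight of a homogeneous element of $F$ is at least its degree. By the hypothesis on $v$, the differential does not lower weights. Hence $eF$ lies in the span $F'$ of the elements whose weight exceeds their degree.

The minimal resolution $P$ is a resolution by graded modules, so there is a comparison map $\phi:F\to P$ that does not lower weights. Since $P_n$ is generated in weight $n$, we have $\phi(F')\subset\Gamma_{>0}P$. Every class of $\Ext^\bullet_\C(\one,S)$ is represented by a cocycle $f\phi$ with $f\in\Hom_A(P,S)$, and $f\phi e=0$. Thus all the $\Delta_r$ vanish, and Corollary \ref{growth} applies.
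\end{proof}

\end{document}
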